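\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\M{\mathbf{M}}
\def\ep{\epsilon}
\def\vs{\varsigma}
\def\ol{\overline}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Annealed asymptotics beyond the leading order for Brownian motion in a mobile renormalized potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the annealed moment
\[
Z_t=\E\otimes\E_0\exp\Big\{-\theta\int_0^t\ol V(s,B_s)ds\Big\}\qquad(t\to\infty),
\]
where $\ol V$ is the renormalized potential of shape $|x|^{-p}$, $d/2<p<d$, of a Poisson system of Brownian particles with variance $\sigma^2$. Both traps ($\theta>0$) and catalysts ($\theta<0$) are allowed. Chen and Xiong found the leading growth of $\log Z_t$, or of $\log\log Z_t$. Whenever $Z_t$ is finite, we expand the logarithmic moment of a particle at rest and determine the exact order of its difference from $\log Z_t$. For $p=2$ the leading constant is found in closed form, and the exponent of the second term is $\max\{3/4,3/(2+2\nu)\}$, where $\nu^2=1/4+2\theta/\sigma^2$. Logarithmic factors, with explicit constants, appear at $\nu=0$ and $\nu=1$. In particular, the moment is finite at the Hardy threshold $\theta=-\sigma^2/8$, a case previously left open. For traps with $p>2$ we expand $\log Z_t$ up to $o(t)$. For catalysts with $p<2$ we find the asymptotics of $\log Z_t$ itself. The main tool is a quantitative form of the Pascal principle.
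\end{abstract}

\section{Introduction}

For Brownian motion among immobile Poisson obstacles, the leading annealed asymptotics go back to Donsker and Varadhan \cite{DV}; see also Sznitman \cite{Sz}. Second-order terms were obtained by G\"artner and K\"onig \cite{GK} for a general class of static potentials, and by Fukushima \cite{Fu} for the Poisson potential of shape $|x|^{-p}\wedge1$ with $d<p<d+2$. When $d/2<p<d$ the potential has to be renormalized. This was done by Chen and Kulik \cite{CK}, who obtained the leading annealed term in \cite{CK1}.

Here the obstacles move. At time $0$ they form a Poisson field of unit intensity on $\R^d$, and each of them then follows an independent Brownian motion with covariance $\sigma^2I_d$, $\sigma>0$. Let $\omega_s$ be their configuration at time $s$ and put
\[
\ol V(s,x)=\int_{\R^d}|y-x|^{-p}\big[\omega_s(dy)-dy\big],\qquad d/2<p<d .
\]
This restriction on $p$ is in force throughout. We write $\E$ for the average over the medium, and $\P_0,\E_0$ for the law and expectation of an independent standard Brownian motion $B$ started at $0$. Our object is
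\begin{equation}\label{Z}
Z_t=\E\otimes\E_0\exp\Big\{-\theta\int_0^t\ol V(s,B_s)ds\Big\},\qquad\theta\in\R\setminus\{0\}.
\end{equation}
It is the partition function of an annealed directed polymer. It is also the mean of the Feynman--Kac solution of the parabolic Anderson model $\partial_tu=\frac12\Delta u-\theta\ol Vu$, $u(0,\cdot)=1$. The particles are traps when $\theta>0$ and catalysts when $\theta<0$.

This model is due to Chen and Xiong \cite{CX}. For $\theta>0$ they proved
\begin{equation}\label{old}
\log Z_t\sim\begin{cases}
\rho_1t^{d/p}&\text{Regime I: }p<2,\\
\rho_2t^{3/2}&\text{Regime II: }p=2\ (\text{so }d=3),\\
\rho_3t^{(4+d-2p)/2}&\text{Regime III: }2<p<\frac{d+2}2,\\
\rho_4t\log t&\text{Regime IV: }p=\frac{d+2}2>2,\\
\rho_5t&\text{Regime V: }p>\max\{2,\frac{d+2}2\}.
\end{cases}
\end{equation}
The values of $\rho_2$ and $\rho_5$ were left unknown. For $\theta<0$ they showed that $t^{-1}\log\log Z_t$ converges if $p<2$, and that $Z_t=\infty$ if $p>2$. If $p=2$, then $Z_t=\infty$ for $\theta<-\sigma^2/8$, while $t^{-3/2}\log Z_t$ converges for $\theta>-\sigma^2/8$. Their argument loses a little in $\theta$ through H\"older's inequality and does not reach $\theta=-\sigma^2/8$. The analogous threshold problem for the quenched moment in a static medium was left open in \cite{CR} and settled by Nelson and dos Santos \cite{NS}.

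For mobile media with local interaction, the leading asymptotics are given in \cite{DGRS} for traps and in \cite{GH} for catalysts. Bounds on the surviving path in dimension one are given in \cite{ADS,Oz}. A basic tool in this subject is the Pascal principle \cite{MOBC,DGRS,PS,DSS}, which says that no trajectory has a larger annealed weight than a constant one.

In Regimes I--IV, the right side of (\ref{old}) does not change if $B$ is frozen at the origin. Thus (\ref{old}) does not detect the Brownian motion there. The purpose of this paper is to measure how much is lost in the Pascal principle, in every case in which $Z_t$ is finite.

\section{Main theorems}

Let $P_x,E_x$ refer to a single particle $X$ of the medium started at $x$. Put $\M=\int P_x\,dx$ and write $\M[\cdot]$ for integration against this measure, which is stationary and reversible. For a continuous path $b$ define
\begin{gather*}
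K(x)=\theta|x|^{-p},\qquad A_t(b)=\int_0^tK(X_s-b_s)ds,\qquad A_t=A_t(0),\qquad v_t(x)=E_xe^{-A_t},\\
\Phi_t(b)=\M\big[\psi(A_t(b))\big],\qquad\psi(y)=e^{-y}-1+y\quad(y\in\R).
\end{gather*}
By Lemmas 3.1 and 3.2 of \cite{CX}, for both signs of $\theta$,
\begin{equation}\label{basic}
Z_t=\E_0e^{\Phi_t(B)},\qquad\Phi_t(b)\le\Phi_t(0).
\end{equation}
The first relation is the exponential formula for a compensated Poisson integral, and the second is the Pascal principle. Infinite values are allowed in both. Set $H(t)=\Phi_t(0)$. By \cite{CX}, $H(t)<\infty$ if $\theta>0$ or $p<2$. Whenever $H(t)<\infty$ we write
\begin{equation}\label{split}
\log Z_t=H(t)-L(t).
\end{equation}
Thus $H(t)$ is the logarithmic moment of a particle at rest, and $L(t)\ge0$ is the loss caused by the motion of $B$. Below, $\omega_d$ is the volume of the unit ball, and $f\asymp g$ means that $f/g$ stays between two positive constants for large $t$. We need the following constants.

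\medskip
{\bf Regime I.} Put
\begin{gather*}
\rho_1=\theta^{d/p}\omega_d\frac p{d-p}\Gamma\Big(\frac{2p-d}p\Big),\\
k=\int_{\R^d}(\partial_1K)^2e^{-K}dx=p\,\omega_d\,\theta^{(d-2)/p}\,\Gamma\Big(\frac{2p+2-d}p\Big).
\end{gather*}

{\bf Regime II.} For $\theta\ge-\sigma^2/8$ put
\begin{equation}\label{rho2}
\nu=\sqrt{\frac14+\frac{2\theta}{\sigma^2}},\qquad
\rho_2=\frac23(2\pi)^{3/2}\,\frac{\theta^2}\sigma\,
\frac{\Gamma(\frac\nu2+\frac14)^2}{\Gamma(\frac\nu2+\frac34)^2}.
\end{equation}
Here $v_s$ is the explicit function of $r=|x|$ given in (\ref{v}). For $\nu=1$ and $\nu>1$, respectively, put
\[
c_1=\frac32\,\Gamma\Big(\frac78\Big)^2\Big(\frac{3\pi\sigma}{8\sqrt2}\Big)^{1/2},\qquad
c_2=\int_0^1\Big(6\pi\theta\int_0^\infty v_s(r)v_{1-s}(r)\frac{dr}{r^2}\Big)^{1/2}ds .
\]

{\bf Regimes III--V.} Put $\mu_j=\M[A_1^j]$ and
\[
m=\frac{d-2}{p-2},\qquad
C_*=\frac{d\omega_d\,\theta^m}{(d-p)\Gamma(m)}\Big(\frac2{\sigma^2(p-2)^2}\Big)^{m-1}.
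\]
The three regimes correspond to $m>2$, $m=2$ and $1<m<2$.

\begin{theorem}\label{T1}
Let $\theta>0$ and $t\to\infty$.

(1) Let $p<2$. There are constants $h_j$, independent of $\sigma$, with $h_0=\rho_1$ and $h_1=-dk/12$, such that for every $n$
\begin{equation}\label{H1}
H(t)=t^{d/p}\Big\{\sum_{j=0}^{n-1}h_j\big(\sigma^2t^{1-2/p}\big)^j+O\big(t^{n(1-2/p)}\big)\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{L1}
L(t)\sim\begin{cases}\frac k{12}\,t^{(p-1)/p},&d=1,\smallskip\\
\frac d2\sqrt k\;t^{(p+d-2)/(2p)},&d=2,3.\end{cases}
\end{equation}

(2) Let $p=2$. Then $H(t)=\rho_2t^{3/2}$ with $\rho_2$ as in (\ref{rho2}), and
\begin{equation}\label{L2}
L(t)\ \begin{cases}\asymp t^{3/(2+2\nu)},&\theta<3\sigma^2/8,\smallskip\\
\sim c_1t^{3/4}\sqrt{\log t},&\theta=3\sigma^2/8,\smallskip\\
\sim c_2t^{3/4},&\theta>3\sigma^2/8.\end{cases}
\end{equation}

(3) Let $p>2$. Then $\mu_j<\infty$ for $2\le j<m$, and there are constants $\kappa,\kappa'$ with
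\begin{equation}\label{H3}
H(t)=\sum_{2\le j<m}\frac{(-1)^j\mu_j}{j!}\,t^{(d-j(p-2))/2}+\kappa't\log t+\kappa t+o(t).
\end{equation}
If $m$ is not an integer, then $\kappa'=0$ and $\kappa=\Gamma(2-m)C_*$. If $m$ is an integer, then $\kappa'=\frac{(-1)^m(p-2)}{2(m-2)!}C_*$. Moreover, $L(t)\sim\Lambda t$ for some $\Lambda\in(0,\infty)$.
\end{theorem}

Part (2) exhibits a transition at $\theta=3\sigma^2/8$ that is invisible at leading order. Part (1) gives $Z_t\sim\exp\{\rho_1t^{1/p}\}$ when $d=1$. For $d=2,3$, the loss (\ref{L1}) has the form found by Fukushima \cite{Fu} for static traps with $p>d$, but the motion of the traps now produces a larger correction in (\ref{H1}).

Part (3) shows that a term $t\log t$ occurs exactly when $p=2+(d-2)/j$ for an integer $j\ge2$. Regime IV is the case $j=2$, where $\rho_4=4d\omega_d\theta^2/((d-2)\sigma)^2$. (The value printed in the arXiv version of \cite{CX} has an extra factor $2^{d/2}$, which enters when the constant is simplified.) In Regime V we have $\rho_5=\kappa-\Lambda$. Since $\E_0\Phi_t(B)$ is $H(t)$ with $\sigma^2$ replaced by $1+\sigma^2$, Jensen's inequality gives the closed-form bounds
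\[
\Big(\frac{\sigma^2}{1+\sigma^2}\Big)^{m-1}\Gamma(2-m)C_*\le\rho_5<\Gamma(2-m)C_* .
\]

We turn to catalysts. For $\theta<0$ and $p<2$, let $\lambda_1>\lambda_2\ge\cdots$ be the positive eigenvalues of $\frac{\sigma^2}2\Delta+|\theta||x|^{-p}$ on $L^2(\R^d)$. Let $\phi_j$ be orthonormal eigenfunctions, with $\phi_1>0$, and put $\alpha_j=\lambda_j^{-2}(\int K\phi_j)^2$.

\begin{theorem}\label{T2}
Let $\theta<0$ and $t\to\infty$.

(1) Let $p<2$. For every $\eta>0$,
\begin{equation}\label{cat1}
H(t)=\sum_{\lambda_j>\eta}\alpha_je^{\lambda_jt}+O(e^{\eta t}),\qquad
L(t)\asymp t\exp\Big\{\frac{2\lambda_1t}{d+4-2p}\Big\}.
\end{equation}
In particular, $\log Z_t\sim\alpha_1e^{\lambda_1t}$.

(2) Let $p=2$ and $\theta>-\sigma^2/8$. Then $H(t)=\rho_2t^{3/2}$ and $L(t)\asymp t^{3/(2+2\nu)}$.

(3) Let $p=2$ and $\theta=-\sigma^2/8$. Then $Z_t<\infty$ for all $t>0$, and
\begin{equation}\label{cat3}
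\log Z_t=\frac{\Gamma(1/4)^4\sigma^3}{48\sqrt{2\pi}}\;t^{3/2}\Big(1-\frac{4\pi+o(1)}{3\log t}\Big).
\end{equation}
\end{theorem}

By the divergence results of \cite{CX}, these two theorems cover all parameters for which $Z_t<\infty$. Where we write $\asymp$, we do not prove that the ratio converges. We also have no closed form for $\Lambda$.

Our lower bounds on $L$ come from folding the path across a hyperplane. The fact that folding improves integrals of this kind is the principle of polarization \cite{BT,BS}, and rearrangement inequalities were applied to the Pascal principle in \cite{PS,DSS}. We compute the gain from one fold exactly and add up the gains over a sequence of folds. Folding also confines the path to a cube, much as the projection onto a torus does in \cite{DV}. The upper bounds on $L$ come from convexity. Where the effective potential is quadratic, they follow the harmonic approximation familiar from \cite{GK,Fu}.

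Section \ref{S3} contains these general estimates. Theorem \ref{T1} is proved in Section \ref{S4} and Theorem \ref{T2} in Section \ref{S5}. The Appendix contains computations with Bessel processes and two auxiliary limits. The letters $c,C$ denote positive constants that may change from line to line.

\section{Quantitative Pascal principle}\label{S3}

In this section $\theta$ has either sign and $H(t)<\infty$. Put
\[
D_t(b)=\Phi_t(0)-\Phi_t(b),\qquad L_{t,N}=-\log\E_0e^{-ND_t(B)}\quad(N>0).
\]
Thus $L(t)=L_{t,1}$. The functional $D_t$ is invariant under isometries of $\R^d$.

For $x\in\R^d$ let $\bar x=(-x_1,x_2,\dots,x_d)$ and $x'=(|x_1|,x_2,\dots,x_d)$. We call the path $b'$ the \emph{fold} of $b$. Let $Y=X'$, and let $J$ run over the connected components of $\{s\in[0,t]:X^1_s\ne0\}$. Define
\begin{align*}
S&=\frac12\int_0^t\big[K(Y_s-b_s)+K(Y_s-\bar b_s)\big]ds,\\
P_J^\pm&=\frac12\int_J\big|K(Y_s-b_s)-K(Y_s-\bar b_s)\big|\,1\{\pm b^1_s>0\}\,ds,\\
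\Xi&=\prod_J\cosh(P_J^++P_J^-)-\prod_J\cosh(P_J^+-P_J^-).
\end{align*}
Since $K\in L^1+L^\infty$, we have $\sum_J(P_J^++P_J^-)\le|S|<\infty$ for $\M$-almost every path. The Taylor coefficients of the two products agree up to sign. Hence $\Xi$ is a power series in the variables $P_J^\pm$ with nonnegative coefficients and no constant term. Its quadratic part is $2\sum_JP_J^+P_J^-$.

\begin{lemma}\label{fold}
We have
\begin{equation}\label{cond}
\begin{aligned}
\M[e^{-A_t(b)}\mid Y]&=e^{-S}\prod_J\cosh(P_J^+-P_J^-),\\
\M[e^{-A_t(b')}\mid Y]&=e^{-S}\prod_J\cosh(P_J^++P_J^-),
\end{aligned}
\end{equation}
and
\begin{equation}\label{gain}
\Phi_t(b')=\Phi_t(b)+\M[e^{-S}\Xi].
\end{equation}
\end{lemma}

\begin{proof}
Given $Y$, the signs $\ep_J$ of $X^1$ on the components $J$ are independent and fair. For the component containing $0$, this uses the symmetry of Lebesgue measure. The difference $K(Y_s-b_s)-K(Y_s-\bar b_s)$ has the sign of $\theta b^1_s$. Therefore
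\[
A_t(b)=S+\operatorname{sgn}(\theta)\sum_J\ep_J(P_J^+-P_J^-),\qquad
A_t(b')=S+\operatorname{sgn}(\theta)\sum_J\ep_J(P_J^++P_J^-).
\]
Averaging over the signs gives (\ref{cond}). It also shows that $A_t(b)$ and $A_t(b')$ both have conditional mean $S$, and (\ref{gain}) follows.
\end{proof}

Suppose that $b$ takes values in a cube centered at $0$. Fold the first coordinate, and translate so that the resulting box is centered again. Do the same with the other coordinates, and continue cyclically. We call the resulting paths $b^{(1)},b^{(2)},\dots$ the \emph{folding sequence} of $b$. They converge uniformly to $0$.

For $\ell\ge0$ let $\mathcal C_\ell=[-\frac\ell{2d},\frac\ell{2d}]^d$ and
\[
K_\ell(x)=\sup_{|z|\le\ell}K(x-z),\qquad g_\ell(x)=\frac{p|\theta|x_1}{(|x|+\ell)^{p+2}}.
\]
Define $A^\ell_t$ and $v^\ell_t$ like $A_t$ and $v_t$, with $K_\ell$ in place of $K$. Note that
\begin{equation}\label{W}
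0\le K_\ell(x)-K(x)\le C\ell|x|^{-p-1}\qquad(|x|\ge2\ell).
\end{equation}
We introduce the symmetric nonnegative kernel
\[
G_{t,\ell}(s,r)=\M\big[e^{-A_t^\ell}g_\ell(X_s)g_\ell(X_r);\ X^1\text{ has no zero between $s$ and $r$}\big].
\]
Let $\tau$ be the first zero of $X^1$. For $s\le r$, the Markov property and reversibility give
\begin{equation}\label{markov}
G_{t,\ell}(s,r)=\M\big[(g_\ell v_s^\ell)(X_0)\,e^{-A^\ell_{r-s}}\,(g_\ell v^\ell_{t-r})(X_{r-s});\ \tau>r-s\big].
\end{equation}

\begin{proposition}\label{qp}
If $b$ takes values in $\mathcal C_\ell$, then
\[
D_t(b)\ge\frac14\int_0^t\!\!\int_0^tG_{t,\ell}(s,r)|b_s-b_r|^2\,ds\,dr .
\]
\end{proposition}

\begin{proof}
We have $S\le A_t^\ell$. Since $|y-\bar z|^2-|y-z|^2=4y_1z_1$, the mean value theorem gives
\begin{equation}\label{mv}
\tfrac12|K(y-z)-K(y-\bar z)|\ge|z_1|\,g_\ell(y)\qquad(y_1>0,\ |z|\le\ell).
\end{equation}
Also, $|b_s-b_r|^2-|b'_s-b'_r|^2$ equals $4|b_s^1b_r^1|$ if $b^1_sb^1_r<0$, and vanishes otherwise. Inserting $\Xi\ge2\sum_JP_J^+P_J^-$ in (\ref{gain}), we obtain
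\[
\Phi_t(b')-\Phi_t(b)\ge\frac14\iint G_{t,\ell}(s,r)\big(|b_s-b_r|^2-|b'_s-b'_r|^2\big)ds\,dr .
\]
By symmetry, the same kernel serves for a fold in any coordinate. The folding sequence stays in $\mathcal C_\ell$, so these inequalities telescope:
\[
D_t(b)\ge\Phi_t(b^{(n)})-\Phi_t(b)\ge\frac14\iint G_{t,\ell}(s,r)\big(|b_s-b_r|^2-|b^{(n)}_s-b^{(n)}_r|^2\big)ds\,dr .
\]
Now let $n\to\infty$ and use monotone convergence.
\end{proof}

To treat unbounded paths, let
\[
\zeta(x)=\operatorname{dist}\Big(x,\frac2d\mathbb Z\Big)-\frac1{2d},\qquad
q(x)=\frac d2\int_0^{2/d}\big(\zeta(x+y)-\zeta(y)\big)^2dy .
\]
On any bounded interval, $\zeta$ is a finite composition of folds and isometries. Applying $\zeta$ to each coordinate, we get from (\ref{gain})
\begin{equation}\label{zig}
D_t(b)\ge D_t\big(\ell\zeta(b/\ell+y)\big),\qquad y\in\R,
\end{equation}
and the path on the right takes values in $\mathcal C_\ell$. Define
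\begin{equation}\label{chi}
V=\frac12\int_0^1\!\!\int_0^1q(B_s^1-B_r^1)\,ds\,dr,\qquad\chi(u)=-\log\E_0e^{-u^2V/2}.
\end{equation}
The function $\chi$ is increasing and positive on $(0,\infty)$. By Lemma \ref{Lchi}, $\chi(u)\ge(\frac12-o(1))u$ as $u\to\infty$.

\begin{proposition}\label{low}
Let $I_1,\dots,I_n\subset[0,t]$ be non-overlapping intervals of length $\ell^2$. Then
\[
L_{t,N}\ge d\sum_i\chi(u_i),\qquad\text{where}\quad u_i^2=N\ell^6\sum_j\inf_{I_i\times I_j}G_{t,\ell}.
\]
\end{proposition}

\begin{proof}
Regard $\Psi_s=\ell\zeta(B_s/\ell+\cdot)$ as an element of $L^2([0,2/d];\R^d)$, with normalized Lebesgue measure. Apply Proposition \ref{qp} in (\ref{zig}) and average over $y$ to get
\[
D_t(B)\ge\frac14\iint G_{t,\ell}(s,r)\|\Psi_s-\Psi_r\|^2ds\,dr .
\]
Let $V_i$ be the variance of $\Psi_s$ when $s$ is uniform on $I_i$. Then
\[
\iint_{I_i\times I_j}\|\Psi_s-\Psi_r\|^2ds\,dr\ge\ell^4(V_i+V_j),
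\]
so $ND_t(B)\ge\frac12\sum_iu_i^2\ell^{-2}V_i$. Each $V_i$ depends only on the increments of $B$ in $I_i$. By scaling, $\ell^{-2}V_i$ is a sum of $d$ independent copies of $V$. The claim follows by independence.
\end{proof}

For the opposite bound, fix $t$ and put
\[
n_s=v_sv_{t-s},\qquad U_s(z)=\int_{\R^d}\big(K(x-z)-K(x)\big)\big(n_s(x)-1\big)dx .
\]
Let $\ol U_s(\vs)=\E_0U_s(\vs B_1)$.

\begin{proposition}\label{up}
Suppose that $H(t)$ remains finite when $\theta$ is replaced by $(1+\ep)\theta$, for some $\ep>0$. Then
\begin{equation}\label{mf}
D_t(b)\le\int_0^tU_s(b_s)ds .
\end{equation}
If $w>0$ is continuous on $[0,t]$ and $\vs_s^2=\int_0^s\exp\{-2\int_r^sw\}dr$, then
\begin{equation}\label{ou}
L_{t,N}\le\int_0^t\Big(\frac d2w(s)^2\vs_s^2+N\ol U_s(\vs_s)\Big)ds .
\end{equation}
\end{proposition}

\begin{proof}
Convexity gives $\ep y\psi'(y)\le\psi((1+\ep)y)$, so $A_t\psi'(A_t)$ is $\M$-integrable. It also gives
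\[
\psi(A_t)+\psi'(A_t)A_t(b)\le\psi(A_t(b))+\psi'(A_t)A_t,
\]
where all four terms are nonnegative. Integrate this inequality and use $\M[\psi'(A_t)\mid X_s=x]=1-n_s(x)$ to obtain (\ref{mf}).

Next consider the law of Brownian motion with drift $-w(s)B_s$. Under it, $B_s$ is centered Gaussian with covariance $\vs_s^2I_d$. Its entropy relative to $\P_0$ is $\frac d2\int_0^tw(s)^2\vs_s^2ds$. Changing to this law and applying Jensen's inequality gives (\ref{ou}).
\end{proof}

For constant $w$ we have $\vs_s^2\le\min\{s,1/(2w)\}$. To evaluate $\ol U_s$, put $\Theta(x)=\E_0K(x+B_1)-K(x)$. Then
\[
|\Theta(x)|\le C\min\{|x|^{-p},|x|^{-p-2}\},\qquad
\Theta(x)=\tfrac12\Delta K(x)+O(|x|^{-p-4})\quad(|x|\to\infty),
\]
where $\Delta K=p(p+2-d)\theta|x|^{-p-2}$. If $p\le2$, then $d<p+2$, so $\Theta$ is integrable. Its Fourier transform is a multiple of $|\xi|^{p-d}(e^{-|\xi|^2/2}-1)$, whence $\int\Theta=0$. Therefore, for $p\le2$ and any constant $n_*$,
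\begin{equation}\label{Ubar}
\ol U_s(\vs)=\vs^{d-p}\int_{\R^d}\Theta(x)\big(n_s(\vs x)-n_*\big)dx .
\end{equation}

\section{The trapping model}\label{S4}

The three parts of Theorem \ref{T1} are proved in turn.

\subsection{Regime I: $p<2$}

The traps that matter lie at distance $t^{1/p}\gg\sqrt t$ from the origin. Both Brownian motions are therefore small perturbations.

\begin{proof}[Proof of (\ref{H1})]
Let $F(b)=\int\psi(\int_0^1K(x+b_s)ds)dx$. By Jensen's inequality, $0\le F\le F(0)=\rho_1$. By scaling,
\[
H(t)=t^{d/p}\,\E_0F(\sigma t^{1/2-1/p}B).
\]
Let $\|b\|_\infty\le1$ and $0<\ep\le1/4$, and put $y(\ep,x)=\int_0^1K(x+\ep b_s)ds$. Then
\[
F(\ep b)=\int_{|x|>1}\psi(y)dx+\int_{|x|\le1}(y-1)dx+\int_{|x|\le1}e^{-y}dx .
\]
The first two terms have bounded $\ep$-derivatives of every order, uniformly in $b$. For the first, the derivatives of the integrand are $O(|x|^{-2p})$. For the second, the function $z\mapsto\int_{|x|\le1}K(x+z)dx$ is smooth on $|z|<1$. In the third term,
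\[
|\partial_\eta^je^{-y(\eta,x)}|\le C_j|x|^{-j(p+1)}e^{-c|x|^{-p}}\qquad(0\le2\eta\le|x|\le1).
\]
On $|x|<2\ep$, both $e^{-y(\ep,x)}$ and its Taylor coefficients at $0$ are smaller than any power of $\ep$. Taylor's formula therefore gives
\[
F(b)=\sum_{j<2n}F_j(b)+O(\|b\|_\infty^{2n}),
\]
where $F_j$ is a homogeneous polynomial of degree $j$ with $|F_j(b)|\le C_j\|b\|^j_\infty$. Since $F$ is bounded, the expansion holds for all $b$. Integration by parts yields
\[
F_2(b)=\frac k2\Big|\int_0^1b_sds\Big|^2-\frac k2\int_0^1|b_s|^2ds,
\]
so $\E_0F_2(B)=-dk/12$. The odd terms have mean zero, and (\ref{H1}) follows with $h_j=\E_0F_{2j}(B)$.
\end{proof}

\begin{proof}[Proof of (\ref{L1})]
Put $N_t=t^{(p+d-2)/p}$ and fix $\beta\in(1/2,1/p)$. In the definition of $G_{t,\ell}$, keep only the paths with $|X_0^1|>\delta t^{1/p}$ and $\sup_{s\le t}|X_s-X_0|\le t^\beta$. Rescale $X_0$ by $t^{1/p}$, let $t\to\infty$, and then let $\delta\to0$. This gives
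\begin{equation}\label{GI}
\inf_{[0,t]^2}G_{t,\ell}\ge(k-o(1))N_tt^{-3}\qquad\text{for }\ell\le t^\beta .
\end{equation}

Let $d=1$, so that $N_t\to0$. With probability tending to one, $B$ stays in $\mathcal C_{t^\beta}$ up to time $t$. Since $L(t)\ge\E_0(1-e^{-D_t(B)})$, Proposition \ref{qp}, scaling and Fatou's lemma give
\[
\liminf_{t\to\infty}\frac{L(t)}{N_t}\ge\frac k4\int_0^1\!\!\int_0^1|s-r|\,ds\,dr=\frac k{12}.
\]
Conversely, $L(t)\le\E_0D_t(B)$. The right side is the difference between the values of $H(t)$ for the variances $\sigma^2$ and $1+\sigma^2$. By (\ref{H1}) it is asymptotic to $kN_t/12$.

Let $d\ge2$, so that $N_t\to\infty$. Proposition \ref{low}, with $\ell=\sqrt t$ and a single interval, and (\ref{GI}) give $L(t)\ge(\frac d2-o(1))\sqrt{kN_t}$. For the upper bound take $w=\sqrt{kN_t}/t$ in (\ref{ou}). For fixed $\ep>0$ and large $t$, the Gaussian tail bound gives
\[
n_s(x)\le\exp\{-\theta t(|x|+\ep t^\beta)^{-p}\}+e^{-t^c}.
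\]
Write (\ref{Ubar}) as $\ol U_s(\vs)=\int\vs^{-p}\Theta(x/\vs)n_s(x)dx$, where $\vs\le\sqrt t$. The region $|x|\le t^\beta$ and the error term $e^{-t^c}$ contribute less than any power of $1/t$. On $|x|>t^\beta$ we have $\vs^{-p}\Theta(x/\vs)=(\frac12+o(1))\vs^2\Delta K(x)$ uniformly. Moreover,
\[
\int\Delta K\,e^{-tK}dx=t\int|\nabla K|^2e^{-tK}dx=dw^2 .
\]
Hence $\ol U_s(\vs_s)\le(1+C\ep)dw/4$ for large $t$. Now (\ref{ou}) gives $L(t)\le(1+C\ep)dwt/2$, as required.
\end{proof}

\subsection{Regime II: $p=2$ and $d=3$}\label{SII}

In this subsection we allow every $\theta\ne0$ with $\nu>0$, so that Theorem \ref{T2}(2) is proved at the same time. Put $a=\nu-\frac12$, $h(x)=|x|^a$ and $g=g_0$. Lemma \ref{bessel} gives $H(t)=\rho_2t^{3/2}$. By scaling,
\begin{equation}\label{scale}
L(t)=L_{1,N},\qquad N=t^{3/2}.
\end{equation}
So the time horizon is $1$ from now on. By Lemma \ref{bessel}, $n_s(x)\sim\varphi(s)\varphi(1-s)|x|^{2a}$ as $x\to0$, with $\varphi$ as in (\ref{phi}). The same lemma gives
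\begin{equation}\label{nb}
\begin{aligned}
&n_s(x)\le\min\big\{1,\ C(s(1-s))^{-(a\wedge1)/2}|x|^{2(a\wedge1)}\big\}&&(\theta>0),\\
&0\le n_s(x)-1\le v_1(x)^2-1\le C|x|^{2a}&&(-\sigma^2/8\le\theta<0).
\end{aligned}
\end{equation}
Thus $\int\Delta K\,n_s\,dx$ converges at the origin exactly when $\nu>1$. This is the source of the transition in (\ref{L2}). We first describe $G$ near the diagonal.

\begin{lemma}\label{diag}
Let $\gamma=\M[(gh)(X_0)e^{-A_1}(gh)(X_1);\tau>1]\in(0,\infty]$. If $s,r\to s_0\in(0,1)$ and $\ell^2/|r-s|\to0$, then
\[
\liminf|r-s|^{2-\nu}G_{1,\ell}(s,r)\ge\gamma\,\varphi(s_0)\varphi(1-s_0).
\]
\end{lemma}

\begin{proof}
With $Q_x$ as in (\ref{Q}),
\[
|x|^{-a}v_s^\ell(x)=Q_x\Big[|X_s|^{-a}\exp\Big\{-\int_0^s(K_\ell-K)(X_u)du\Big\}\Big].
\]
Since $\nu>0$, the Lamperti representation shows that $\inf_u|X_u|>0$ and $\int_0^\infty|X_u|^{-3}du<\infty$, $Q_x$-almost surely. By (\ref{W}) and scaling, the integral in the exponent therefore tends to $0$ in probability as $\ell/|x|\to0$. Fatou's lemma gives $\liminf|x|^{-a}v_s^\ell(x)\ge\varphi(s_0)$ as $x\to0$, $\ell/|x|\to0$ and $s\to s_0$.

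Now rescale (\ref{markov}) by $|r-s|$ in time and $|r-s|^{1/2}$ in space. This produces the factor $|r-s|^{3/2+a-3}=|r-s|^{\nu-2}$. A second application of Fatou's lemma completes the proof.
\end{proof}

\begin{proposition}\label{sub}
If $0<\nu<1$ and $\theta\ne0$, then $L_{1,N}\asymp N^{1/(1+\nu)}$.
\end{proposition}

\begin{proof}
Let $\ell=N^{-1/(2+2\nu)}$. By Lemma \ref{diag}, $G_{1,\ell}(s,r)\ge c|r-s|^{\nu-2}$ whenever $s,r$ lie in a fixed neighborhood of $1/2$ and $|r-s|\ge C\ell^2$. Fill this neighborhood with intervals of length $\ell^2$. In Proposition \ref{low} we then have $u_i^2\ge cN\ell^{2+2\nu}=c$. Hence $L_{1,N}\ge c\ell^{-2}$.

Since $|2a|<1$, the function $|\Theta(x)||x|^{2a}$ is integrable. So (\ref{Ubar}) and (\ref{nb}) give $\ol U_s(\vs)\le C(s(1-s))^{-1/4}\vs^{2\nu}$. Taking $w=\ell^{-2}$ in (\ref{ou}), we get $L_{1,N}\le C\ell^{-2}$.
\end{proof}

For $\nu\ge1$ the two bounds have the same constant, because of the following identities.

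\begin{lemma}\label{sum}
If $\nu>1$, then $\int_0^1G_{1,0}(s,r)dr=\frac13\int\Delta K\,n_s\,dx$ for $0<s<1$. If $\nu=1$, then $\gamma=2\pi\theta/3$.
\end{lemma}

\begin{proof}
Here $g=-\partial_1K$. Away from the origin, $f=\partial_1v$ solves
\[
\partial_sf=\tfrac{\sigma^2}2\Delta f-Kf+gv .
\]
By (\ref{dv}), $f$ vanishes for $s=0$ and for $x_1=0$, and $|f|\le C/|x|$. Apply It\^o's formula to $e^{-A_u}f(s-u,X_u)$ up to time $s\wedge\tau\wedge\tau_\delta$, where $\tau_\delta=\inf\{u:|X_u|\le\delta\}$. Since $e^{-A_u}|X_u|^{-1-a}$ is a nonnegative local martingale, the boundary term at $\tau_\delta$ is at most $C\delta^{-1}(\delta/|x|)^{1+a}$. This tends to $0$ with $\delta$. Hence, for $x_1\ne0$,
\begin{equation}\label{duh}
\partial_1v_s(x)=\int_0^sE_x\big[e^{-A_u}(gv_{s-u})(X_u);\tau>u\big]du .
\end{equation}
Use (\ref{markov}) for $r>s$, and its time reversal for $r<s$. By (\ref{duh}),
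\[
\int_0^1G_{1,0}(s,r)dr=\int g\,(v_s\partial_1v_{1-s}+v_{1-s}\partial_1v_s)dx=-\int\partial_1K\,\partial_1n_s\,dx .
\]
For $\nu>1$ we integrate by parts. The boundary term on $|x|=\delta$ is $O(\delta^{2a-1})$, which gives the first claim.

Let $\nu=1$, so that $a=1/2$, and put $F(u,x)=E_x[e^{-A_u}(gh)(X_u);\tau>u]$. We have $\frac{\sigma^2}2\Delta h=Kh$, and $\tau<\infty$ almost surely. The argument for (\ref{duh}) therefore gives $\partial_1h(x)=\int_0^\infty F(u,x)du$. By scaling, $F(u,x)=u^{-5/4}F(1,x/\sqrt u)$. So for $|e|=1$,
\[
\partial_1h(e)=2\int_0^\infty r^{-1/2}F(1,re)dr .
\]
In polar coordinates we conclude that
\[
\gamma=\int(gh)(x)F(1,x)dx=\frac12\int_{|e|=1}g(e)\,\partial_1h(e)\,de=\frac\theta2\int_{|e|=1}e_1^2\,de=\frac{2\pi\theta}3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (\ref{L2})]
The first line follows from Proposition \ref{sub} and (\ref{scale}). For the other two, set
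\begin{align*}
k(s)&=\tfrac13\textstyle\int\Delta K\,n_s\,dx,&\bar N&=N&&(\nu>1),\\
k(s)&=\tfrac{2\pi\theta}3\varphi(s)\varphi(1-s),&\bar N&=N\log N&&(\nu=1).
\end{align*}
In both cases $k$ is positive and integrable. We claim that
\begin{equation}\label{gauss}
L_{1,N}\sim\frac32\sqrt{\bar N}\int_0^1\sqrt{k(s)}\,ds .
\end{equation}
With $N=t^{3/2}$, the right side is $c_2t^{3/4}$ if $\nu>1$, and $c_1t^{3/4}\sqrt{\log t}$ if $\nu=1$.

For the upper bound, recall that $\Theta(x)\sim\theta|x|^{-4}$ at infinity. By (\ref{Ubar}) and (\ref{nb}), as $\vs\to0$,
\[
\ol U_s(\vs)\sim\tfrac32k(s)\vs^2\quad(\nu>1),\qquad\ol U_s(\vs)\sim6k(s)\vs^2\log(1/\vs)\quad(\nu=1).
\]
For small $\vs$, the same expressions with $C(s(1-s))^{-1/2}$ in place of $k(s)$ bound $|\ol U_s(\vs)|$ for all $s$. Take $w=\sqrt{\bar N}f$ in (\ref{ou}), where $f>0$ is continuous on $[0,1]$. Then $\vs_s^2\le C\bar N^{-1/2}$, and $\vs_s^2\sim1/(2w(s))$ for $s>0$. Dominated convergence gives
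\[
\limsup_{N\to\infty}\bar N^{-1/2}L_{1,N}\le\frac34\int_0^1\Big(f(s)+\frac{k(s)}{f(s)}\Big)ds .
\]
The infimum over $f$ is $\frac32\int_0^1\sqrt{k(s)}\,ds$.

For the lower bound, fill $[0,1]$ with consecutive intervals of length $\ell^2$. Let $u(s)$ be the number $u_i$ of Proposition \ref{low} for the interval containing $s$.

If $\nu>1$, take $\ell=N^{-1/5}$. By Fatou's lemma, $\liminf G_{1,\ell}(s',r')\ge G_{1,0}(s,r)$ as $(\ell,s',r')\to(0,s,r)$. Fatou's lemma in $r$ and Lemma \ref{sum} then give
\begin{equation}\label{us}
\liminf_{N\to\infty}\frac{u(s)^2}{\bar N\ell^4}\ge k(s),\qquad0<s<1 .
\end{equation}

If $\nu=1$, take $\ell=N^{-1/4}$, and fix $s$ and $\ep$. By Lemmas \ref{diag} and \ref{sum}, for the interval $I_i$ containing $s$,
\[
\inf_{I_i\times I_j}G_{1,\ell}\ge\frac{(1-\ep)k(s)}{(|i-j|+1)\ell^2}\qquad\text{when }C\le|i-j|\le c\ell^{-2}.
\]
Summing over $j$ on both sides of $i$ gives (\ref{us}) again.

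In both cases $\bar N\ell^4\to\infty$. Proposition \ref{low} reads $L_{1,N}\ge3\ell^{-2}\int\chi(u(s))ds$. Lemma \ref{Lchi} and Fatou's lemma now give the lower bound in (\ref{gauss}).
\end{proof}

\subsection{Regimes III--V: $p>2$}

The expansion of $H$ is governed by the tail of $A_1$. The limit $\Lambda$ exists because the gain from a fold is almost superadditive in time.

\begin{proof}[Proof of (\ref{H3})]
Let $\mathsf G_\mu$ denote a standard gamma variable of shape $\mu$. Dufresne's identity \cite{Du} states that $\int_0^\infty e^{\alpha B^1_u-\beta u}du$ has the law of $2/(\alpha^2\mathsf G_{2\beta/\alpha^2})$, for $\alpha\ne0$ and $\beta>0$. Combined with the Lamperti representation of $|X|$, it shows that under $P_x$
\[
A_\infty\overset d=\frac{2\theta|x|^{2-p}}{\sigma^2(p-2)^2\,\mathsf G_m}.
\]
Consequently,
\[
\int K(x)P_x(A_\infty>y)dx=C_*y^{1-m},\qquad P_x(A_\infty>1)\le C\min\{1,|x|^{2-d}\}.
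\]
Also $E_x(A_\infty-A_s)\le Cs^{1-p/2}$, uniformly in $x$. Splitting according to whether $A_\infty\le1+\delta$, we get
\[
\int K(x)P_x(A_s\le1<A_\infty)dx\le C\delta+C\int K(x)\min\{1,|x|^{2-d},\delta^{-1}s^{1-p/2}\}dx .
\]
With $\delta=s^{(2-p)/4}$, the right side is $O(s^{-\eta})$ for some $\eta\in(0,1)$.

Let $\Upsilon_t(y)=\M[(A_t-y)_+]$. Differentiating in $t$ and reversing time, we find
\[
\Upsilon_t(1)=\int_0^t\!\!\int K(x)P_x(A_s>1)\,dx\,ds=C_*t\big(1+O(t^{-\eta})\big).
\]
Scaling gives $\Upsilon_t(1)=t^{(d+2-p)/2}\Upsilon_1(t^{p/2-1})$. Hence, for some $\eta'>0$,
\[
\Upsilon_1(y)=C_*y^{1-m}\big(1+O(y^{-\eta'})\big)\qquad(y\to\infty).
\]
With $\lambda=t^{1-p/2}$, scaling also gives
\begin{equation}\label{lap}
H(t)=t^{d/2}\M[\psi(\lambda A_1)]=t^{d/2}\lambda^2\int_0^\infty e^{-\lambda y}\Upsilon_1(y)dy .
\end{equation}
In particular, $\Upsilon_1$ is integrable near $0$. Thus $\mu_j=j(j-1)\int_0^\infty y^{j-2}\Upsilon_1(y)dy$ is finite for $2\le j<m$.

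As $\lambda\to0$, the Laplace transform of $\Upsilon_1(y)-C_*y^{1-m}1_{\{y>1\}}$ is a polynomial in $\lambda$ plus $o(\lambda^{m-2})$. The exponential integral $\int_1^\infty e^{-\lambda y}y^{1-m}dy$ is an entire function plus
\[
\Gamma(2-m)\lambda^{m-2}\quad(m\notin\mathbb N),\qquad\frac{(-\lambda)^{m-2}}{(m-2)!}\log\frac1\lambda\quad(m\in\mathbb N).
\]
For $2\le j<m$, the coefficient of $\lambda^j$ in $\M[\psi(\lambda A_1)]$ is $(-1)^j\mu_j/j!$, by dominated convergence. Since $t^{d/2}\lambda^m=t$, (\ref{lap}) gives (\ref{H3}).
\end{proof}

\begin{proposition}
The limit $\Lambda=\lim_{t\to\infty}L(t)/t$ exists and lies in $(0,\infty)$.
\end{proposition}

\begin{proof}
\emph{Step 1: $L(t)\asymp t$.} We have $0\le1-n_s(x)\le\min\{1,2E_xA_\infty\}\le C(1+|x|)^{2-p}$. Since $n_s$ is even,
\[
|U_s(z)|\le C\int|K(x+z)+K(x-z)-2K(x)|\,(1+|x|)^{2-p}dx .
\]
The right side does not depend on $s$ or $t$. Since $d/2<p<d$, it tends to $0$ with $z$. By (\ref{mf}), for each $\ep>0$ there is $\delta>0$ such that
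\begin{equation}\label{small}
D_t(b)\le\ep t\quad\text{for all $t$ and all $b$ with values in }[-\delta,\delta]^d .
\end{equation}
Confining $B$ to this cube gives $L(t)\le Ct$ for $t\ge1$.

By transience and the bound on $E_xA_\infty$, we have $v_s^1(x)\ge1/2$ for all $s$ once $|x|$ is large. So (\ref{markov}) gives $G_{t,1}(s,r)\ge c$ for $|s-r|\le1$. Proposition \ref{low} then gives $L(t)\ge c\lfloor t\rfloor$.

\emph{Step 2: one fold.} Fix $\ep\in(0,1/2)$ and $T\geq2$. Let $I=[s_0,s_1]$ run over $\lfloor t/T\rfloor$ consecutive intervals of length $T$ in $[0,t]$. A subscript $I$ indicates that a quantity is formed with the time interval $I$ in place of $[0,t]$. Since $\Xi$ is a power series with nonnegative coefficients and no constant term, $\Xi\ge\sum_I\Xi_I$.

Note that $S=\int_0^t\tilde K_s(X_s)ds$, where each $\tilde K_s$ is an average of two translates of $K$. By the Markov property,
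\[
\M[e^{-S}\Xi_I]=\M\big[f_0(X_{s_0})\,e^{-S_I}\Xi_I\,f_1(X_{s_1})\big].
\]
Here $f_0$ and $f_1$ are the conditional means of $e^{-S_{[0,s_0]}}$ and $e^{-S_{[s_1,t]}}$. Let $\mathcal P_r$ be the semigroup of $X$. Then $0\le1-f_0\le\int_0^{s_0}\mathcal P_r\tilde K_{s_0-r}\,dr$, and similarly for $f_1$.

For $q>d/p$ we have $\|\mathcal P_rK\|_q=Cr^{(d/q-p)/2}$. This is integrable over $r\le1$ when $q$ is close to $d/p$, and over $r\ge1$ when $d/(p-2)<q<\infty$. By Chebyshev's inequality, the sets $\{f_i<1-\ep\}$ have measure at most $C_\ep$, uniformly in $b$, $t$ and $I$.

Since $\theta>0$, we have $0\le e^{-S_I}\Xi_I\le1$. Moreover, $\Xi_I=0$ unless the fold \emph{cuts} $I$, meaning that $b^1$ takes both signs on $I$. Hence (\ref{gain}) gives
\begin{equation}\label{one}
D_t(b)-D_t(b')\ge\sum_I\Big[(1-2\ep)\big(D_I(b)-D_I(b')\big)-2C_\ep1\{I\text{ is cut}\}\Big].
\end{equation}

\emph{Step 3: counting cuts.} Take $\delta$ from (\ref{small}). Enclose $b$ in a cube $[-2^n\delta,2^n\delta]^d$, and follow the folding sequence until the cube is $[-\delta,\delta]^d$. Once $I$ has been cut in some coordinate, the range of that coordinate over $I$ contains an endpoint of the current side. Later folds preserve this property. A further cut in that coordinate is therefore possible only when the half-side is smaller than the oscillation $\osc_Ib$. So $I$ is cut at most $d(1+\log_2^+(\osc_Ib/\delta))$ times.

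Sum (\ref{one}) over the folds, and apply (\ref{small}) to the final path on each $I$. We get
\[
D_t(b)\ge\sum_I\Big[(1-2\ep)D_I(b)-\ep T-C'_\ep\log(2+\osc_Ib)\Big],
\]
where $C'_\ep$ does not depend on $T$. For $b=B$ the summands are independent. By H\"older's inequality,
\[
\E_0\Big[e^{-(1-2\ep)D_T(B)}(2+\osc_{[0,T]}B)^{C'_\ep}\Big]\le e^{-(1-2\ep)L(T)}\,T^{C''_\ep}.
\]
Thus
\[
\liminf_{t\to\infty}\frac{L(t)}t\ge(1-2\ep)\frac{L(T)}T-\ep-C''_\ep\frac{\log T}T .
\]
Take the upper limit as $T\to\infty$, and then let $\ep\to0$.
\end{proof}

\section{The catalytic model}\label{S5}

Throughout this section $\theta<0$. Part (2) of Theorem \ref{T2} follows from Lemma \ref{bessel}, Proposition \ref{sub} and (\ref{scale}). We prove the other two parts.

\subsection{Sub-critical case $p<2$}

The relevant catalysts occupy the ground state, and their density is of order $e^{\lambda_1t}$. As a result, $B$ is confined on an exponentially small scale.

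Let $T_uf(x)=E_x[e^{-A_u}f(X_u)]$ and $\lambda=\lambda_1$. The potential $K$ is in the Kato class and vanishes at infinity. We use the following standard facts about such potentials; see \cite{Si}.
\begin{itemize}
\item For $u\le1$ and $1\le q\le q'\le\infty$, we have $\|T_u\|_{q\to q'}\le Cu^{-\frac d2(1/q-1/q')}$.
\item The positive spectrum of the generator is discrete. It is nonempty by scaling, since $p<2$.
\item The top eigenvalue is simple, and $\phi_1$ is bounded, continuous and positive.
\end{itemize}

Since $K\in L^1+L^2$, we have $T_1K\in L^2$. The identity
\[
\psi(A_t)=\iint_{0<s<r<t}K(X_s)K(X_r)e^{-(A_r-A_s)}ds\,dr
\]
gives $H(t)=\int_0^t(t-u)\langle K,T_uK\rangle du$. The range $u\le2$ contributes $O(t)$, because $H(3)<\infty$. For $u\ge2$, the spectral theorem gives
\[
\langle K,T_uK\rangle=\langle T_1K,T_{u-2}T_1K\rangle=\sum_{\lambda_j>\eta}\lambda_j^2\alpha_je^{\lambda_ju}+O(e^{\eta u}).
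\]
This proves the expansion of $H$ in (\ref{cat1}).

Put $\ell=e^{-\lambda t/(d+4-2p)}$. It remains to show that $L(t)\asymp t\ell^{-2}$. Since $p<\min\{d,2\}$, we have $d+2-2p>0$, so this quantity is $o(e^{\lambda t})$.

\emph{Upper bound.} From $v_s=1+\int_0^sT_u|K|du$ we get $\|T_s\|_{\infty\to\infty}=\|v_s\|_\infty\le Ce^{\lambda s}$. We also have $v_s=1+\int_0^s\mathcal P_u(|K|v_{s-u})du$. If $f$ is even and $|f|\le|K|$, then $\nabla\mathcal P_uf(0)=0$, and heat kernel bounds give
\[
|\mathcal P_uf(x)-\mathcal P_uf(0)|\le Cu^{-p/2}\min\{1,|x|^2/u\}.
\]
Hence $|v_s(x)-v_s(0)|\le Ce^{\lambda s}|x|^{2-p}$, and so $|n_s(x)-n_s(0)|\le Ce^{\lambda t}|x|^{2-p}$. The function $|\Theta(x)||x|^{2-p}$ is integrable. Thus (\ref{Ubar}) gives $\ol U_s(\vs)\le Ce^{\lambda t}\vs^{d+2-2p}$. Taking $w=\ell^{-2}$ in (\ref{ou}), we obtain $L(t)\le Ct\ell^{-2}$.

\emph{Lower bound.} Let $W=K_\ell-K$, so that $0\le W\le|K|$. Choose $q$ with $\max\{1,\frac d2,\frac d{p+1}\}<q<\frac dp$. By (\ref{W}) and scaling, $\|W\|_q=C\ell^{d/q-p}$. Apply Jensen's inequality under the probability measure $e^{-\lambda s-A_s}\phi_1(X_s)\phi_1(x)^{-1}P_x$. This gives
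\[
\|\phi_1\|_\infty v_s^\ell(x)\ge e^{\lambda s}\phi_1(x)\exp\Big\{-\frac1{\phi_1(x)}\int_0^se^{-\lambda u}T_u(W\phi_1)(x)du\Big\}.
\]
For $s\le t$, the integral is at most $C(1+t)\|W\|_q$, which tends to $0$. Hence $v_s^\ell(x)\ge ce^{\lambda s}$ for $|x|\le1$ and $s\le t$.

Let $0\le r-s\le\ell^2$. In (\ref{markov}), keep only the paths that start within $\ell/2$ of $(2\ell,0,\dots,0)$ and stay within $\ell$ of that point. Since $A^\ell\le0$, we find $G_{t,\ell}(s,r)\ge ce^{\lambda t}\ell^{d-2p-2}=c\ell^{-6}$. Proposition \ref{low} now gives $L(t)\ge ct\ell^{-2}$.\qed

\subsection{Critical case $p=2$ and $\theta=-\sigma^2/8$}

Here $\nu=0$ and $a=-1/2$. By Lemma \ref{bessel}, $H(t)=\rho_2t^{3/2}$ is finite, so $Z_t<\infty$ by (\ref{basic}). Using $\Gamma(\frac14)\Gamma(\frac34)=\pi\sqrt2$ and $\varphi(s)=\Gamma(\frac54)(2\sigma^2s)^{1/4}$, we compute
\begin{equation}\label{const}
\rho_2=\frac{\Gamma(1/4)^4\sigma^3}{48\sqrt{2\pi}},\qquad2\pi\sigma^2\int_0^1\varphi(s)\varphi(1-s)ds=\pi\rho_2 .
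\end{equation}
By the scaling (\ref{scale}), the assertion (\ref{cat3}) is equivalent to
\begin{equation}\label{goal}
L_{1,N}\sim2\pi\rho_2\,N/\log N .
\end{equation}

Under $Q_x$, the process $|X|$ is now the modulus of a planar Brownian motion, so it is recurrent. We will show that oscillations of size $\ell$ remove almost all the weight of the catalyst paths that come within distance $\ell$ of the origin. Let $\tau_\ell=\inf\{s:|X_s|\le\ell\}$ and
\begin{equation}\label{pi}
\pi_\ell(ds)=\int_{|x|>\ell}|x|^{-1/2}Q_x(\tau_\ell\in ds)\,dx .
\end{equation}
The asymptotics of $\pi_\ell$ are given in Lemma \ref{hit}. For a nonnegative functional $F$ of the path on $[0,1]$, (\ref{Q}) gives
\begin{equation}\label{MQ}
\M[e^{-A_1}F]=\int|x|^{-1/2}Q_x\big[|X_1|^{1/2}F\big]dx .
\end{equation}
We will also use the bounds $\varphi(s)\le Q_x[|X_s|^{1/2}]\le\varphi(s)+|x|^{1/2}$.

\begin{proof}[Upper bound in (\ref{goal})]
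Let $\ell=N^{-1/2}\log N$ and $R=\ell\log^2N$. If $\|b\|_\infty\le\ell$, then $A_1(b)\le A_1^\ell\le0$. By monotonicity and convexity of $\psi$ on $(-\infty,0]$,
\begin{align*}
D_1(b)&\le\M[\psi(A_1)-\psi(A_1^\ell)]\\
&\le\M[e^{-A_1};\tau_R\le1]+\M\big[(e^{-A_1}-1)(A_1^\ell-A_1);\tau_R>1\big].
\end{align*}
By (\ref{MQ}), Lemma \ref{hit} and (\ref{const}), the first term is $(\pi\rho_2+o(1))/\log(1/R)$. By (\ref{W}) and (\ref{nb}), the second is at most $C\ell\int_{|x|>R}|x|^{-4}dx=C/\log^2N$. Finally,
\[
\P_0\Big(\sup_{s\le1}|B_s|\le\ell\Big)\ge\exp\{-CN/\log^2N\}.
\]
Since $\log(1/R)\sim\frac12\log N$, the bound follows.
\end{proof}

The quadratic estimate of Proposition \ref{qp} is too weak for the lower bound, so we return to the exact formula. Let $b$ take values in $\mathcal C_\ell$, and fix $T>0$. For $\delta\in[0,1]$, call an interval $I$ \emph{$\delta$-good} if
\begin{gather*}
\int_I(b^1_s)_+ds>T\ell^3,\qquad\int_I(b^1_s)_-ds>T\ell^3,\\
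|X_s^1|>(1+\delta)\ell\quad\text{and}\quad|X_s|<(5-\delta)\ell\qquad\text{for all }s\in I .
\end{gather*}
Let $\mathcal E_\delta$ be the event that $[0,1]$ contains a $\delta$-good interval.

\begin{lemma}\label{kill}
For every $\ep\in(0,1)$ there is $T$, independent of $b$ and $\ell$, such that
\[
D_1(b)\ge(1-\ep)\,\M[e^{-A_1};\mathcal E_1].
\]
\end{lemma}

\begin{proof}
On $\mathcal E_0$, (\ref{mv}) shows that some component $J$ has $P_J^\pm\ge cT$. The ratio of the first product in (\ref{cond}) to the second is then at most $1/\cosh(2cT)$. For large $T$ this is at most $\ep$, and (\ref{gain}) gives
\[
(1-\ep)\M[e^{-A_1(b')};\mathcal E_0]\le\Phi_1(b')-\Phi_1(b).
\]
We carry this inequality along the folding sequence, always defining $\mathcal E_\delta$ through the original path $b$. These events are invariant under every coordinate reflection of $X$. So if $f'$ is the fold of a path $f$ in any coordinate, Lemma \ref{fold} gives
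\[
\M[e^{-A_1(f')};\mathcal E_\delta]\le\M[e^{-A_1(f)};\mathcal E_\delta]+\Phi_1(f')-\Phi_1(f).
\]
By translation invariance of $\M$,
\[
\M[e^{-A_1(f-z)};\mathcal E_{\delta+|z|/\ell}]\le\M[e^{-A_1(f)};\mathcal E_\delta].
\]
The translations in the folding sequence have total length $\ell/2$. By induction,
\[
(1-\ep)\M[e^{-A_1(b^{(n)})};\mathcal E_1]\le\Phi_1(b^{(n)})-\Phi_1(b)\le D_1(b).
\]
Almost every path $X$ avoids the origin, so $A_1(b^{(n)})\to A_1$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Lower bound in (\ref{goal})]
Let $\ell^2=1/(N\log N)$ and $b=\ell\zeta(B/\ell)$. Then $b^1$ is a reflected Brownian motion in $[-\ell/6,\ell/6]$. Fix $\ep$, and take $T$ from Lemma \ref{kill}. Start $X$ at time $s$ from the uniform distribution on $\{|x|=\ell\}$, and let it evolve according to $Q$. Let $f_s$ be the probability, given $B$, that $[s,s+n\ell^2]$ contains a $1$-good interval. If $(\mathcal F_s)$ is the filtration of $B$, then $f_s$ is $\mathcal F_{s+n\ell^2}$-measurable.

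We claim that for some $n$ independent of $\ell$ and $s$,
\begin{equation}\label{fs}
\E_0[f_s\mid\mathcal F_s]\ge1-\ep .
\end{equation}
By scaling we may take $\ell=1$. From any state of $(X,b^1)$ with $|X|=1$, a $1$-good interval occurs within a fixed time with probability bounded below. Indeed, it suffices that $X$ move close to $(3,0,0)$ and stay there, while $b^1$ spends a long time near each end of its interval. By recurrence, $|X|$ returns to $1$ at arbitrarily late times. The strong Markov property now gives (\ref{fs}).

Let $\mu(ds)=\varphi(1-\ep-s)\pi_\ell(ds)$ on $[0,1-\ep]$, and take $N$ so large that $n\ell^2\le\ep$. Combine (\ref{zig}), Lemma \ref{kill} and (\ref{MQ}), and use the strong Markov property at $\tau_\ell$ and $\tau_\ell+n\ell^2$. By rotation invariance the hitting point is uniform, so
\[
ND_1(B)\ge\sum_j\xi_j,\qquad\xi_j=(1-\ep)N\int_{I_j}f_s\,\mu(ds),\qquad I_j=[jn\ell^2,(j+1)n\ell^2).
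\]
By Lemma \ref{hit}, $0\le\xi_j\le C_nN\ell^2$, which tends to $0$. For large $N$, (\ref{fs}) therefore implies
\[
\E_0[e^{-2\xi_j}\mid\mathcal F_{jn\ell^2}]\le\exp\{-2(1-\ep)^3N\mu(I_j)\}.
\]
Each $\xi_j$ is $\mathcal F_{(j+2)n\ell^2}$-measurable. Separate the even and odd $j$ by the Cauchy--Schwarz inequality, and condition successively. With Lemma \ref{hit} and (\ref{const}), this gives
\[
L_{1,N}\ge(1-\ep)^3N\mu([0,1-\ep])\sim(1-\ep)^{9/2}\,\frac{\pi\rho_2N}{\log(1/\ell)}.
\]
Since $\log(1/\ell)\sim\frac12\log N$ and $\ep$ is arbitrary, (\ref{goal}) follows.
\end{proof}

\section{Appendix}

\subsection{The inverse-square potential}

Let $d=3$, $p=2$ and $\theta\ge-\sigma^2/8$. Put $a=\nu-\frac12$, so that $a(a+1)=2\theta/\sigma^2$. We use Yor's absolute continuity relation between Bessel laws \cite{Yor}, which holds for every $\nu\ge0$. It says that for $x\ne0$ the formula
\begin{equation}\label{Q}
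dQ_x=(|X_t|/|x|)^a\,e^{-A_t}\,dP_x\qquad\text{on }\sigma(X_s:s\le t)
\end{equation}
defines a probability measure, under which $|X|/\sigma$ is a Bessel process of dimension $2+2\nu$. We write $Q_x[\cdot]$ for the expectation.

\begin{lemma}\label{bessel}
With $\alpha=a/2$ and $z=|x|^2/(2\sigma^2t)$,
\begin{align}
v_t(x)&=\frac{\Gamma(\alpha+\frac32)}{\Gamma(\nu+1)}\,z^\alpha\,{}_1F_1(\alpha;\nu+1;-z),\label{v}\\
\partial_zv_t&=\frac{\Gamma(\alpha+\frac32)}{\Gamma(\nu+1)}\,\alpha z^{\alpha-1}\,{}_1F_1(\alpha+1;\nu+1;-z).\label{dv}
\end{align}
As $z\to\infty$, both $v_t-1$ and $z\partial_zv_t$ are $O(1/z)$. As $x\to0$, we have $v_t(x)\sim\varphi(t)|x|^a$, where
\begin{equation}\label{phi}
\varphi(t)=\frac{\Gamma(\alpha+\frac32)}{\Gamma(\nu+1)}(2\sigma^2t)^{-\alpha}
\end{equation}
is the $Q$-mean of $|X_t|^{-a}$ for the radial process started at $0$. Finally, $H(t)=\rho_2t^{3/2}$ with $\rho_2$ given by (\ref{rho2}).
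\end{lemma}

\begin{proof}
By (\ref{Q}), $v_t(x)=|x|^aQ_x[|X_t|^{-a}]$. Under $Q_x$, the variable $|X_t|^2/(2\sigma^2t)$ is gamma distributed with shape $\nu+1+n$, where $n$ is Poisson with mean $z$. Since $\nu+1-\alpha=\alpha+\frac32$,
\[
v_t(x)=z^\alpha e^{-z}\sum_{n\ge0}\frac{z^n}{n!}\,\frac{\Gamma(\alpha+\frac32+n)}{\Gamma(\nu+1+n)}.
\]
Kummer's transformation gives (\ref{v}). Formula (\ref{dv}) and the asymptotics are standard properties of ${}_1F_1$ \cite[Chapter 13]{NIST}. So is the Mellin transform
\[
\int_0^\infty z^{s-1}\,{}_1F_1(\alpha';\beta;-z)dz=\frac{\Gamma(s)\Gamma(\alpha'-s)\Gamma(\beta)}{\Gamma(\alpha')\Gamma(\beta-s)},\qquad0<s<\alpha' .
\]
Apply it to (\ref{dv}), with $\alpha'=\alpha+1$ and $s=\alpha+\frac12$. Since $\alpha(\alpha+\frac12)=\theta/(2\sigma^2)$,
\[
\int_0^\infty(1-v_t(r))dr=\int_0^\infty r\,\partial_rv_t(r)\,dr=\frac{\theta\sqrt{2\pi t}}{2\sigma}\,\frac{\Gamma(\alpha+\frac12)^2}{\Gamma(\alpha+1)^2}.
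\]
Now $\psi(A_t)=\int_0^tK(X_s)(1-e^{-A_s})ds$, and the integrand is nonnegative. Tonelli's theorem and reversibility give
\[
H(t)=4\pi\theta\int_0^t\!\!\int_0^\infty(1-v_s(r))\,dr\,ds=\rho_2t^{3/2}.\qedhere
\]
\end{proof}

\subsection{Two auxiliary limits}

\begin{lemma}\label{Lchi}
The function $\chi$ in (\ref{chi}) satisfies $\liminf_{u\to\infty}\chi(u)/u\ge1/2$.
\end{lemma}

\begin{proof}
Fix $T$, and split $[0,1]$ into $n=\lfloor u/T\rfloor$ equal parts. The variable $V$ is the variance of a Hilbert-space-valued function of time, so it is at least the average of the variances over the parts. By independence and scaling,
\[
\chi(u)\ge-n\log\E_0\exp\Big\{-\frac{T^2}4\int_0^1\!\!\int_0^1n\,q\Big(\frac{B^1_s-B^1_r}{\sqrt n}\Big)ds\,dr\Big\}.
\]
Since $q(x)\sim x^2$ as $x\to0$, the expectation converges to
\[
\E_0\exp\Big\{-\frac{T^2}2\int_0^1\Big(B_s^1-\int_0^1B_r^1dr\Big)^2ds\Big\}
=\prod_{j\ge1}\Big(1+\frac{T^2}{\pi^2j^2}\Big)^{-1/2}=\Big(\frac T{\sinh T}\Big)^{1/2}.
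\]
The product comes from the cosine expansion of $B^1$. Hence
\[
\liminf_{u\to\infty}\frac{\chi(u)}u\ge\frac1{2T}\log\frac{\sinh T}T,
\]
and we let $T\to\infty$.
\end{proof}

The next lemma is a form of the classical estimate for the hitting time of a small disc by planar Brownian motion.

\begin{lemma}\label{hit}
Let $\nu=0$. As $\ell\to0$, the measures $\log(1/\ell)\,\pi_\ell(ds)$, with $\pi_\ell$ as in (\ref{pi}), converge weakly on every bounded interval to $2\pi\sigma^2\varphi(s)ds$. Moreover, $\pi_\ell(I)\le C_n\ell^2$ for $\ell\le1$ and every interval $I\subset[0,1]$ of length at most $n\ell^2$.
\end{lemma}

\begin{proof}
For radial functions, the measure $|x|^{-1/2}dx$ on $\R^3$ corresponds to $2|y|^{1/2}dy$ on $\R^2$. Let $p_s$ be the density of planar Brownian motion with covariance $\sigma^2I_2$, and put $G_\lambda=\int_0^\infty e^{-\lambda s}p_s\,ds$. Started from $y$ with $|y|>\ell$, this motion hits the disc of radius $\ell$ at a time with Laplace transform $G_\lambda(y)/G_\lambda(\ell)$. Here $G_\lambda(\ell)\sim\log(1/\ell)/(\pi\sigma^2)$. Thus
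\[
\log(1/\ell)\int_0^\infty e^{-\lambda s}\pi_\ell(ds)\to2\pi\sigma^2\int_{\R^2}|y|^{1/2}G_\lambda(y)dy=2\pi\sigma^2\int_0^\infty e^{-\lambda s}\varphi(s)ds .
\]
The continuity theorem for Laplace transforms gives the first claim.

Let $s$ be the right endpoint of $I$. By the strong Markov property, $Q_x(\tau_\ell\in I)\le C_nQ_x(|X_s|\le2\ell)$. Therefore
\[
\pi_\ell(I)\le C_n\int_{|y'|\le2\ell}\int_{\R^2}|y|^{1/2}p_s(y-y')\,dy\,dy'\le C_n\ell^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ADS} S. Athreya, A. Drewitz and R. Sun, Subdiffusivity of a random walk among a Poisson system of moving traps on $\mathbb Z$, arXiv:1603.01709.
\bibitem{BT} A. Baernstein II and B. A. Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43 (1976).
\bibitem{BS} A. Burchard and M. Schmuckenschl\"ager, Comparison theorems for exit times, \emph{Geom. Funct. Anal.} 11 (2001).
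\bibitem{CK} X. Chen and A. Kulik, Brownian motion and parabolic Anderson model in a renormalized Poisson potential, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 48 (2012), 631--660.
\bibitem{CK1} X. Chen and A. Kulik, Asymptotics of negative exponential moments for annealed Brownian motion in a renormalized Poisson potential, \emph{Int. J. Stoch. Anal.} (2011), Article 803683.
\bibitem{CR} X. Chen and J. Rosinski, Spatial Brownian motion in renormalized Poisson potential: a critical case, arXiv:1103.5717.
\bibitem{CX} X. Chen and J. Xiong, Annealed asymptotics for Brownian motion of renormalized potential in mobile random medium, \emph{J. Theoret. Probab.} 28 (2015), 1601--1650; arXiv:1405.0901.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotics for the Wiener sausage, \emph{Comm. Pure Appl. Math.} 28 (1975), 525--565.
\bibitem{DGRS} A. Drewitz, J. G\"artner, A. F. Ram\'irez and R. Sun, Survival probability of a random walk among a Poisson system of moving traps, arXiv:1010.3958.
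\bibitem{DSS} A. Drewitz, P. Sousi and R. Sun, Symmetric rearrangements around infinity with applications to L\'evy processes, arXiv:1110.5592.
\bibitem{Du} D. Dufresne, The distribution of a perpetuity, with applications to risk theory and pension funding, \emph{Scand. Actuar. J.} (1990).
\bibitem{Fu} R. Fukushima, Second order asymptotics for Brownian motion in a heavy tailed Poissonian potential, arXiv:1010.3875.
\bibitem{GH} J. G\"artner and F. den Hollander, Intermittency in a catalytic random medium, \emph{Ann. Probab.} 34 (2006).
\bibitem{GK} J. G\"artner and W. K\"onig, Moment asymptotics for the continuous parabolic Anderson model, \emph{Ann. Appl. Probab.} 10 (2000).
\bibitem{MOBC} M. Moreau, G. Oshanin, O. B\'enichou and M. Coppey, Pascal principle for diffusion-controlled trapping reactions, arXiv:cond-mat/0303273.
\bibitem{NS} P. Nelson and R. Soares dos Santos, Brownian motion in attenuated or renormalized inverse-square Poisson potential, arXiv:1802.00785.
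\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\bibitem{Oz} M. \"Oz, Subdiffusivity of Brownian motion among a Poissonian field of moving traps, arXiv:1709.07618.
\bibitem{PS} Y. Peres and P. Sousi, An isoperimetric inequality for the Wiener sausage, arXiv:1103.6059.
\bibitem{Si} B. Simon, Schr\"odinger semigroups, \emph{Bull. Amer. Math. Soc.} 7 (1982).
\bibitem{Sz} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.
\bibitem{Yor} M. Yor, Loi de l'indice du lacet brownien, et distribution de Hartman--Watson, \emph{Z. Wahrsch. Verw. Gebiete} 53 (1980).
\end{thebibliography}

\end{document}
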